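\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fW}{\mathfrak W}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ct}{C^{\mathrm t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[On Ext of finite length Virasoro modules]{On the extensions of finite length modules for the Virasoro vertex operator algebra}
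\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qi identified the extensions of two left modules for a meromorphic open-string vertex algebra with first cohomology classes, provided that the extensions satisfy certain convergence conditions. He conjectured that these conditions hold for all finite length modules for the Virasoro VOA. We prove the conjecture, in his formal-variable formulation of the conditions, for every central charge and with logarithmic modules included. As a consequence, the full $\Ext^1$ between finite length modules is the first cohomology of an explicit bimodule. Outside the blocks of the minimal models, we also obtain the uniform bound on the poles at the origin required by the original definition. Inside those blocks, this extra uniformity remains open. We also show that the convergence conditions can fail for a general grading-restricted vertex algebra.
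\end{abstract}

\maketitle

\section{Introduction}

For an associative algebra, the extensions of a module $M_1$ by a module $M_2$ are classified by the first Hochschild cohomology with coefficients in $\Hom_\C(M_1,M_2)$. No hypothesis is needed, because every linear section of an extension produces a cocycle. For vertex algebras, cochains must be composable with vertex operators. A section then produces a cocycle only if infinitely many series converge to suitable rational functions.

The relevant cohomology was introduced by Huang in \cite{H} and extended to meromorphic open-string vertex algebras (MOSVAs hereafter) by Qi in \cite{Q1}. In \cite{HQ}, Huang and Qi attached a bimodule $\cH_N(W_1,W_2)$ to two left $V$-modules. The main theorem of \cite{Q2} identifies $\widehat H^1(V,\cH_N(W_1,W_2))$ with the set $\Ext^1_N(W_1,W_2)$ of extensions satisfying the composability and $N$-weight-degree conditions. This leaves the question of which extensions do satisfy them.

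For the Virasoro VOA, \cite{Q2} treats subquotients of finite direct sums of Verma modules in blocks where every submodule of a Verma module has one generator. It ends with the conjecture that the conditions hold for all finite length modules, whatever the central charge and the lowest weights. Cardoso, van Ekeren, Guzman and Heluani \cite{CEGH} later described $\Ext^1$ for conformal vertex algebras by chiral homology. Their description uses arbitrary sections and does not address convergence.

The conditions appear in \cite{Q2} in two forms. The definition of $\cH_N$ asks that the orders of the poles at the origin be bounded independently of the number of vertex operators. The formal-variable formulation in \cite[Remark 4.3]{Q2} does not ask this, and it is the formulation verified there for the Virasoro examples.

The current paper proves the conjecture in the second form, with $N=0$ and with uniform bounds on all poles away from the origin. These bounds suffice to construct a bimodule $\cT(W_1,W_2)$, and we obtain (Theorem \ref{main})
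$$\Ext^1(W_1,W_2)\simeq \widehat H^1(V,\cT(W_1,W_2))$$
for all finite length modules $W_1,W_2$ for the Virasoro VOA $V$ of any central charge. The operator $L(0)$ need not be semisimple.

We prove the conjecture in the first form, with the optimal value $N=2$, whenever $W_2$ has no composition factor in the block of a minimal model (Theorem \ref{outside}). This covers every central charge other than those of the minimal models, including the blocks with two singular vectors at $c>25$. We do not know whether the uniform bound at the origin can be achieved in the blocks of the minimal models. Finally, the hypothesis in the main theorem of \cite{Q2} cannot be removed in general: we give an extension for which no section yields rational functions (Theorem \ref{counter}).

The idea of using sections that commute with the $L(-n)$, $n\ge2$, comes from \cite{Q2}. We use these together with sections that commute with the $L(n)$ for large $n$. In the blocks of the minimal models neither kind need exist. There we control the difficulty by the self-extensions of the minimal modules, which are generated by the Gelfand--Fuks and Godbillon--Vey cocycles, and remove it by an explicit transgression formula. Related homology computations are due to Feigin and Fuchs \cite{FF2}. The Ext groups between irreducible modules in category $\mathcal O$ were computed by Boe, Nakano and Wiesner \cite{BNW}.

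The paper is organized as follows. Section 2 recalls the convergence conditions and the structure of Verma modules. Section 3 introduces tame fields, constructs $\cT(W_1,W_2)$, and gives the counterexample. Section 4 treats the modules outside the minimal blocks. Section 5 treats the minimal blocks and proves the main theorem.

\section{Preliminaries}

\subsection{The convergence conditions}
Modules are left modules in the sense of \cite{Q2}. In particular, they are graded and lower bounded, and homomorphisms preserve the grading. Let $0\to W_2\to U\to W_1\to0$ be an extension, and let $\psi:W_1\to U$ be a grading-preserving linear section. Set
$$F_\psi(v,\zeta)=Y_U(v,\zeta)\psi-\psi Y_{W_1}(v,\zeta).$$
For homogeneous $v,v_1,\dots,v_n\in V$ and $w\in W_1$, and for $0\le k\le n$, consider
\begin{equation}\label{corr}
Y(v_1,z_1)\cdots Y(v_k,z_k)F_\psi(v,\zeta)Y(v_{k+1},z_{k+1})\cdots Y(v_n,z_n)w .
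\end{equation}
The \emph{order} of a rational function along the diagonal where some variables $z_i$ coincide is its order in $\tau$ after substituting $z_i=z+\tau u_i$ for those variables. The conditions are the following.
\begin{itemize}
\item[(C1)] The series \eqref{corr} is the expansion of $g/\Pi$, where $g\in W_2[[z_1,\dots,z_n,\zeta]]$ and $\Pi$ is a product of powers of the variables and of their differences.
\item[(C2)] The order of $g/\Pi$ along $z_1=\dots=z_n=\zeta$ is at least $N-\wt v-\sum\wt v_i$.
\item[(C3)] The exponent of each difference in $\Pi$ is bounded in terms of the two vectors involved.
\item[(C4)] The exponent of each variable in $\Pi$ is bounded in terms of the corresponding vector and $w$.
\end{itemize}
An extension lies in $\Ext^1_N(W_1,W_2)$ if some section satisfies (C1)--(C4). The formulation in \cite[Remark 4.3]{Q2} consists of (C1) and (C2).

\subsection{Review of Virasoro modules}\label{review}
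Let $\fL$ be the Virasoro algebra, with modes $L(n)$ and $T(z)=\sum L(n)z^{-n-2}$. Except in Section \ref{s-counter}, $V=V(c,0)$ is the universal Virasoro VOA, with conformal vector $\omega$. Its modules are the lower bounded graded $\fL$-modules of central charge $c$. The grading need not be given by $L(0)$. After decomposing by cosets of $\Z$ and shifting, we may assume that all gradings are by $\Z$. Irreducible modules are then irreducible lowest weight modules with shifted gradings. We write $X'$ for the contragredient of $X$.

Let $\fL_{\le-k}$ and $\fL_{\ge k}$ be spanned by the $L(n)$ with $n\le-k$ and $n\ge k$, respectively. Put $\n^-=\fL_{\le-2}$ and $\n^+=\fL_{\ge2}$. For $k\geq1$, a lower bounded graded $\fL_{\le-k}$-module is free if and only if its first homology vanishes. The tensor product of a free module with a lower bounded module is free. If $X$ is free over $\fL_{\le-k}$ and has finite-dimensional homogeneous subspaces, then $X'$ is injective among graded $\fL_{\ge k}$-modules.

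We use the following results of Kac and of Feigin and Fuchs; see \cite{FF1,A,IK,BNW}, and \cite{K} for \eqref{proj}. Write $c=13-6t-6t^{-1}$ and $h_{r,s}(t)=((rt-s)^2-(t-1)^2)/4t$.

\begin{enumerate}
\item The Shapovalov determinant at level $m$ is a nonzero constant times $\prod_{rs\le m}(h-h_{r,s}(t))^{\mathsf p(m-rs)}$, where $\mathsf p$ is the partition function.

\item A Verma module has at most one singular vector at each level $m$, up to a scalar, and its coefficient of $L(-1)^m$ is nonzero. Let $S_{r,s}$ be the normalized singular vector of level $rs$ for $h=h_{r,s}(t)$. Its image in $U(\fL_{\le-1}/\fL_{\le-3})=\C[e_1,e_2]$, where $e_i$ is the image of $L(-i)$, satisfies
\begin{equation}\label{proj}
\bar S_{r,s}^{\,2}=\prod_{u,v}\bigl(e_1^2-t^{-1}(ut-v)^2e_2\bigr).
\end{equation}
Here $u=r-1,r-3,\dots,1-r$ and $v=s-1,s-3,\dots,1-s$.

\item Call a module \emph{elementary} if it is a Verma module or the quotient of one by a proper Verma submodule. By (2), elementary modules are free over $\n^-$. Every irreducible module is elementary or is one of the modules $L_n$ described in (4).

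\item Let $p,q\ge2$ be coprime, $t=\pm p/q$, $0<r<q$ and $0<s<p$. For $n\in\Z$, let $s_n$ be the element of $\{s,-s\}+2p\Z$ between $np$ and $(n+1)p$. Let $\Delta_n$ and $L_n$ be the Verma module and the irreducible module of lowest weight $((rp-s_nq)^2-(p\mp q)^2)/(\pm4pq)$. There are resolutions
\begin{align}
\cdots\to\Delta_{|n|+2}\oplus\Delta_{-|n|-2}\to\Delta_{|n|+1}\oplus\Delta_{-|n|-1}\to\Delta_n\to L_n\to0&\qquad(t>0),\label{bgg+}\\
0\to\Delta_0\to\Delta_1\oplus\Delta_{-1}\to\cdots\to\Delta_{|n|-1}\oplus\Delta_{1-|n|}\to\Delta_n\to L_n\to0&\qquad(t<0),\label{bgg-}
\end{align}
in which all components of the differentials are nonzero. For $j\ge0$, the component between $\Delta_j$ and $\Delta_{-j-1}$ is a multiple of $S_{r,s_j}$. The component between $\Delta_{-j}$ and $\Delta_{j+1}$ is a multiple of $S_{q-r,p-s_{-j}}$.
\end{enumerate}

For $t>0$, we call $L_0$ a \emph{minimal module} and $\{L_n\}$ a \emph{minimal block}. Distinct minimal blocks have no lowest weight in common. In a minimal block there are exact sequences
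\begin{equation}\label{kac}
0\to L_m\to\Delta_n/\Delta_{-m}\to L_n\to0\qquad(|m|=|n|+1).
\end{equation}

\section{Tame fields and the first cohomology}

\subsection{Tame fields}

\begin{defn}
Attach an integer weight $m_i$ to each variable $z_i$, $1\le i\le n$. A series $f$ with coefficients in a graded space $X$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(T1)] $f$ is the expansion in $|z_1|>\dots>|z_n|>0$ of $g/\Pi$, where $\Pi$ is as in (C1), and $g\in X[[z_1,\dots,z_n]]$ has a polynomial component in each degree of $X$.
\item[(T2)] For every nonempty $A\subseteq\{1,\dots,n\}$, each component of $g/\Pi$ has order at least $-\sum_{i\in A}m_i$ along the diagonal where the $z_i$, $i\in A$, coincide.
\end{itemize}
\end{defn}

By (T2), the pole at $z_i=z_j$ has order at most $m_i+m_j$, and $f=0$ if some $m_i$ is negative.

\begin{lemma}\label{adm}
\begin{enumerate}
\item Let $M$ be a graded weak module, not necessarily lower bounded, for a vertex algebra with nonnegative weights. For homogeneous $v_i$ and $\nu\in M$, the series $Y(v_1,z_1)\cdots Y(v_n,z_n)\nu$ is admissible with $m_i=\wt v_i$. The exponent of $z_i$ in $\Pi$ is bounded in terms of $v_i$ and $\nu$.
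\item A tensor product of admissible series is admissible, the weights of common variables being added.
\item Let $g/\Pi$ be admissible. Its coefficient of $u^a$ at $z_j=z_i+u$ is admissible when $z_i$ is given the weight $m_i+m_j+a$. Its Laurent coefficients at $z_j=0$ are admissible in the remaining variables.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), condition (T1) and the last statement follow from locality \cite{LL}. By commutativity and associativity, the expansion near the diagonal for $A=\{i_1,\dots,i_a\}$ is obtained by inserting the vector
$$Y(v_{i_1},z_{i_1}-z_{i_a})\cdots Y(v_{i_{a-1}},z_{i_{a-1}}-z_{i_a})v_{i_a}$$
at $z_{i_a}$. A monomial of total degree $d$ in this vector has a coefficient of weight $d+\sum_{i\in A}m_i$, which must be nonnegative. This gives (T2). Part (2) holds because orders add. For (3), if $i\in A$, apply (T2) to $A\cup\{j\}$ and scale $u$ together with the other differences. In the remaining cases, apply (T2) to $A$ and take coefficients.
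\end{proof}

\begin{defn}
Let $X,Y$ be modules of the same central charge. A \emph{field of weight $m$} from $Y$ to $X$ is a series $\phi(\zeta)=\sum_j\phi_j\zeta^{-j-m}$, where $\phi_j:Y\to X$ has degree $-j$. It is \emph{tame} if all the series
\begin{equation}\label{tcorr}
T(z_1)\cdots T(z_k)\phi(\zeta)T(z_{k+1})\cdots T(z_n)y\qquad(y\in Y)
\end{equation}
are admissible, with weight $2$ for the $z_i$ and weight $m$ for $\zeta$. A \emph{tame map} is a constant tame field of weight $0$.
\end{defn}

Homomorphisms are tame by Lemma \ref{adm}(1).

\begin{prop}\label{closure}
\begin{enumerate}
\item Derivatives and tensor products of tame fields are tame. The residue of a tame field of weight $1$ is a tame map.
\item Let $\psi_+$ and $\psi_-$ be grading-preserving maps between modules of the same central charge. Suppose that they commute with $\fL_{\ge l}$ and $\fL_{\le-l}$, respectively, for some $l$. If $\phi$ is tame, so is $\psi_+\phi\,\psi_-$.
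\item Let $\phi$ be a field of weight $0$. Suppose that, for a homomorphism $\epsilon$ and scalars $\lambda,\mu$,
$$[L(n),\phi(\zeta)]=\zeta^{n+1}\phi'(\zeta)+(\lambda+\mu(n+1))\zeta^n\epsilon\qquad(n\in\Z).$$
Then $\phi$ is tame.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Differentiation lowers orders by at most one. On a tensor product, $T=T\otimes1+1\otimes T$, so Lemma \ref{adm}(2) applies. The residue of \eqref{tcorr} in $\zeta$ is the sum of the residues of its rational function at $0,z_{k+1},\dots,z_n$. Each of these is admissible by Lemma \ref{adm}(3), since $2+1-1=2$.

(2) Write $T(z_A)$ for the ordered product of the $T(z_i)$ with $i\in A$. Under $\ad$, the map $\psi_+$ generates a restricted module of central charge $0$, and
$$T(z_1)\cdots T(z_k)\psi_+=\sum_{A}\bigl(\ad T(z_A)\,\psi_+\bigr)\,T(z_{A^c}).$$
The first factor is admissible by Lemma \ref{adm}(1). Only finitely many of its homogeneous components contribute to a given degree, since the modules are lower bounded. So $\psi_+\phi$ is tame by Lemma \ref{adm}(2).

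Similarly, with ``op'' denoting the reverse order,
$$\psi_-T(z_{k+1})\cdots T(z_n)y=\sum_A(-1)^{|A|}\,T(z_{A^c})\bigl(\ad T(z_A)^{\mathrm{op}}\,\psi_-\bigr)y .$$
Twisting by $L(n)\mapsto-L(-n)$ makes the module generated by $\psi_-$ restricted. So Lemma \ref{adm}(1) applies in the variables $1/z_i$. After clearing denominators, the powers of each variable in $(\ad T(z_A)^{\mathrm{op}}\psi_-)y$ are bounded above. The total degree is bounded below because the target is lower bounded. This factor is therefore a finite sum of vectors multiplied by admissible scalar functions. Hence $\phi\,\psi_-$ is tame.

(3) Regard $T$, $\phi$ and $\zeta^{-i}\epsilon$ as mutually local fields on $Y\oplus X$. We have $T_{(0)}\phi=\phi'+\lambda\zeta^{-1}\epsilon$, $T_{(1)}\phi=\mu\epsilon$, and $T_{(j)}\phi=0$ for $j\ge2$. Thus the span of the $\partial^i\phi$ and $\zeta^{-i}\epsilon$, $i\ge0$, has nonnegative weights and is stable under the $T_{(j)}$, $j\ge0$. Products of two of these off-diagonal fields vanish. By the PBW theorem, the vertex algebra generated by $T$ and $\phi$ has nonnegative weights. Apply Lemma \ref{adm}(1).
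\end{proof}

\subsection{The bimodule $\cT(W_1,W_2)$}
Let $\cT(W_1,W_2)$ be the direct sum, over all weights, of the spaces of tame fields from $W_1$ to $W_2$. It has no elements of negative weight.

The operator $Y(L(-j)v,z)$ is the coefficient of $u^{j-2}$ in the expansion of $T(z+u)Y(v,z)$ at $u=0$. By induction and Lemma \ref{adm}(3), we conclude:
\begin{equation}\label{allv}
\text{for tame $\phi$, \eqref{tcorr} stays admissible when $T(z_i)$ is replaced by $Y(v_i,z_i)$ and $m_i=\wt v_i$.}
\end{equation}
In particular, if $\psi$ is a tame section of an extension, then $F_\psi(v)\in\cT(W_1,W_2)$, and (C1)--(C3) hold with $N=0$.

Following \cite{HQ}, define $Y^L(v,x)\phi$ and $Y^{s(R)}(v,x)\phi$ by expanding at $z=\zeta+x$ the rational functions given by $Y(v,z)\phi(\zeta)$ and $\phi(\zeta)Y(v,z)$, respectively. Let $D=\partial_\zeta$. By \cite{HQ}, the first cohomology of a bimodule is the space of grading-preserving derivations modulo inner derivations.

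\begin{prop}\label{H1}
The space $\cT(W_1,W_2)$ is a $V$-bimodule. There is an injective linear map
$$\widehat H^1(V,\cT(W_1,W_2))\to\Ext^1(W_1,W_2),$$
whose image consists of the extensions that admit a tame section.
\end{prop}

\begin{proof}
By \eqref{allv} and Lemma \ref{adm}(3), the coefficients of $Y^L(v,x)\phi$ and $Y^{s(R)}(v,x)\phi$ are tame. A product of two such operators at $x_1,x_2$, applied to $\phi$, is an expansion of the rational function with $v_1,v_2$ inserted at $\zeta+x_1,\zeta+x_2$. Its pole at $x_1=x_2$ has order at most $\wt v_1+\wt v_2$, and its pole at $x_1=0$ has order at most $\wt v_1+\wt\phi$. Reversing the order of a left and a right operator gives another expansion of the same function, which proves compatibility. Weak associativity follows from associativity and commutativity in $W_1$ and $W_2$. The grading, vacuum and $D$-properties are immediate.

For a derivation $F$, define vertex operators on $W_2\oplus W_1$ by
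$$Y_U(v,\zeta)(w_2,w_1)=\bigl(Y(v,\zeta)w_2+F(v,\zeta)w_1,\;Y(v,\zeta)w_1\bigr).$$
The derivation identity says that $Y_U(Y(u,x)v,\zeta)$ is the expansion at $z=\zeta+x$ of the rational function given by $Y_U(u,z)Y_U(v,\zeta)$. By skew-symmetry in $V$, this function is symmetric under $(u,z)\leftrightarrow(v,\zeta)$. So the Jacobi identity holds and $U$ is an extension. Conversely, if $\psi$ is a tame section of an extension, then $F_\psi$ is a derivation that gives back this extension.

Let $\psi$ be any grading-preserving map for which $F_\psi(\omega,\zeta)=T(\zeta)\psi-\psi T(\zeta)$ is tame. Moving $\psi$ to the right gives
$$T(z_1)\cdots T(z_k)\psi\, T(z_{k+1})\cdots T(z_n)y=T(z_1)\cdots T(z_n)\psi y-\sum_{j>k}T(z_1)\cdots F_\psi(\omega,z_j)\cdots T(z_n)y .$$
So $\psi$ is tame. Hence the extension attached to a derivation $F$ has a tame section. It splits exactly when $F=F_\phi$ for a grading-preserving map $\phi:W_1\to W_2$. Such a $\phi$ is tame by the same formula, so this happens exactly when $F$ is inner.
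\end{proof}

\subsection{An extension that is not composable}\label{s-counter}

\begin{thm}\label{counter}
There is a grading-restricted vertex algebra $V$, freely generated by three vectors of weight $1$, with a submodule $W_2\subset V$ such that no section of $V\to W_1=V/W_2$ satisfies (C1). In particular, this extension lies in $\Ext^1_N(W_1,W_2)$ for no $N$.
\end{thm}

\begin{proof}
Let $V$ be the level $0$ universal affine vertex algebra of the Lie algebra with basis $a_1,a_2,a_3$, where $[a_1,a_2]=a_3$ is central. Let $\Sigma$ be the set of positive integers that are not factorials. Let $W_1=\C[a_2(-n):n\in\Sigma]$, with all other modes acting by zero. This is a quotient module of $V$.

Give $a_1,a_2,a_3$ the bidegrees $(1,0),(0,1),(1,1)$. The quotient map preserves bidegrees, and the part of $V_{(n)}$ of bidegree $(0,1)$ is spanned by $a_2(-n)\one$. So for any grading-preserving section $\psi$ and any $n\in\Sigma$, the coefficient of $a_2(-n)\one$ in $\psi(a_2(-n))$ is $1$. Also $\psi(1)=\one$ and $a_1(n-1)a_2(-n)\one=a_3(-1)\one$. Hence the coefficient of $a_3(-1)\one$ in $Y(a_1,z)F_\psi(a_2,\zeta)1$ is
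$$\sum_{n\ge1,\ n\notin\Sigma}z^{-n}\zeta^{n-1}=\zeta^{-1}\sum_{j\ge1}(\zeta/z)^{j!},$$
which is not rational.
\end{proof}

\section{Modules outside the minimal blocks}

\subsection{An acyclicity lemma}
Let $\mathcal U=U(\fL_{\le-1})$ and $\mathcal U_k=U(\fL_{\le-1}/\fL_{\le-k})$, so that $\mathcal U_3=\C[e_1,e_2]$.

\begin{lemma}\label{coprime}
In the notation of Section \ref{review}(4), the polynomials $\bar S_{r,s_j}$ and $\bar S_{q-r,p-s_{-j}}$ have no common zero other than the origin.
\end{lemma}

\begin{proof}
Both are monic in $e_1$ and reduce to powers of $e_1$ at $e_2=0$. The ranges in \eqref{proj} are symmetric about $0$. So a common zero with $e_2\ne0$ gives $up-vq=u'p-v'q$, where $|u|<r$, $|u'|<q-r$, and
$$u\equiv r-1,\quad u'\equiv q-r-1,\quad v\equiv s-1,\quad v'\equiv p-s-1\pmod 2 .$$
Then $q$ divides $u-u'$, so $u=u'$ and $v=v'$. The congruences make both $p$ and $q$ even, a contradiction.
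\end{proof}

The last step of the next proof is the acyclicity argument of Peskine and Szpiro \cite{PS}.

\begin{lemma}\label{acyclic}
Let $0\to B^0\to\cdots\to B^m$ be a complex of finitely generated graded free $\mathcal U$-modules, left or right. Suppose that its base change to $\mathcal U_3$ has finite-dimensional cohomology in degrees less than $m$. Then its base change to $\mathcal U_k$ is exact in degrees less than $m$ for all $k>\max(m,2)$.
\end{lemma}

\begin{proof}
Filter $\mathcal U_k$ by giving $L(-1)$ degree $1$ and the other generators degree $2$. The associated graded ring is $\C[e_1,\dots,e_{k-1}]$. Its Poisson bracket satisfies $\{e_1,e_n\}=(n-1)e_{n+1}$ for $2\le n<k-1$. An element of weight $d$ has filtration degree at most $d$, and its symbol in degree $d$ is its image in $\C[e_1,e_2]$.

Let $B_k$ be the base change to $\mathcal U_k$, with each generator placed in filtration degree equal to its weight. Then $\operatorname{gr}B_k=B_3\otimes\C[e_3,\dots,e_{k-1}]$. For $j<m$, the module $\operatorname{gr}H^j(B_k)$ is a subquotient of $H^j(\operatorname{gr}B_k)$. So the radical of its annihilator contains $e_1$ and $e_2$. By Gabber's theorem \cite{G}, this radical is closed under the Poisson bracket, and therefore contains every $e_n$. Thus $H^j(B_k)$ is finite-dimensional.

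Suppose that $j<m$ is minimal with $H^j(B_k)\ne0$. Then $Z=B_k^j/dB_k^{j-1}$ contains the trivial module $\C$ and has a free resolution of length $j$. Since $\fL_{\le-1}/\fL_{\le-k}$ has dimension $k-1$, we have $\Ext^i_{\mathcal U_k}(\C,\mathcal U_k)=0$ for $i<k-1$. As $j<k-1$, this forces $\Hom(\C,Z)=0$, a contradiction.
\end{proof}

\begin{prop}\label{free}
\begin{enumerate}
\item For $t<0$, each $L_n$ is free over $\fL_{\le-k}$ for all sufficiently large $k$.
\item If $L$ is a minimal module and $X$ is a lower bounded free $\mathcal U$-module, then $\Ext^j_{\mathcal U}(L,X)=0$ for all $j\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume $m=|n|\ge2$. The Verma modules in \eqref{bgg-} form a complex $B^0\to\dots\to B^m$ of free $\mathcal U$-modules of ranks $1,2,\dots,2,1$. Pass to $\mathcal U_3$. By Lemma \ref{coprime}, every differential except the last is nonzero at each point of $\C^2\setminus\{0\}$. The last is generically nonzero. Since $d^2=0$, all but the last have constant rank $1$ there. So away from the origin the complex is exact in degrees less than $m-1$. It is also exact in degree $m-1$, where the last differential induces a nonzero map of line bundles. Lemma \ref{acyclic} now gives $H_1(\fL_{\le-k},L_n)=0$ for $k>m$.

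(2) Apply $\Hom_{\mathcal U}(-,\mathcal U)$ to the resolution \eqref{bgg+} of $L=L_0$. This gives a complex $0\to\mathcal U\to\mathcal U^2\to\mathcal U^2\to\cdots$. By Lemma \ref{coprime}, its base change to $\mathcal U_3$ is exact away from the origin. By Lemma \ref{acyclic}, its base change to $\mathcal U_k$ is exact in any given degree for large $k$. In any given weight, $\mathcal U_k$ agrees with $\mathcal U$ for large $k$. So the complex is exact, and the claim follows because the terms of \eqref{bgg+} are finitely generated.
\end{proof}

\subsection{Sections commuting with the positive modes}

\begin{thm}\label{outside}
Let $W_2$ be a finite length $V$-module with no composition factor in a minimal block, and let $W_1$ be any $V$-module. Then every extension of $W_1$ by $W_2$ has a tame section satisfying (C1)--(C4) with $N=2$. In particular, $\Ext^1(W_1,W_2)=\Ext^1_N(W_1,W_2)$ for all $N\le2$.
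\end{thm}

\begin{proof}
The composition factors of $W_2'$ are elementary or are covered by Proposition \ref{free}(1). So $W_2'$ is free over $\fL_{\le-k}$ for some $k$, and $W_2$ is injective over $\fL_{\ge k}$. Thus each extension $U$ has a section $\psi$ commuting with $\fL_{\ge k}$. It is tame by Proposition \ref{closure}(2).

The map $\psi$ generates a weak $V(0,0)$-module $\mathcal N\subseteq\Hom_\C(W_1,U)$. The evaluation map $\mathcal N\otimes W_1\to U$ intertwines the diagonal action. Let $\delta:V\to V(0,0)\otimes V$ be the homomorphism with $\delta\omega=\omega\otimes\one+\one\otimes\omega$. Then \eqref{corr} is the image under evaluation of
$$Y(\delta v_1,z_1)\cdots Y(\delta v_k,z_k)\,Y(\delta v-\one\otimes v,\zeta)\,Y(\one\otimes v_{k+1},z_{k+1})\cdots Y(\one\otimes v_n,z_n)(\psi\otimes w).$$
Lemma \ref{adm}(1) gives (C1), (C3) and (C4). The vector $\delta v-\one\otimes v$ lies in the ideal $V(0,0)_{>0}\otimes V$, whose weights are at least $2$. So the proof of that lemma gives (C2) with $N=2$.
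\end{proof}

\begin{rema}
The value $N=2$ is optimal. If (C2) holds with $N=3$, then $F_\psi(\omega)=0$ and the extension splits.
\end{rema}

\section{The minimal blocks}

\subsection{Four complexes}
Let $\fW=\C[\zeta,\zeta^{-1}]\partial_\zeta$ be the Witt algebra, with $L(n)=-\zeta^{n+1}\partial_\zeta$. Let $\g_-$ and $\g_+$ be spanned by the $L(n)$ with $n\le-1$ and $n\ge0$, respectively. For a Lie algebra $\mathfrak a$, let $\mathfrak a^\sharp=\mathfrak a\oplus\mathfrak a[1]$ be its cone. Then $U(\mathfrak a^\sharp)=U(\mathfrak a)\otimes\bigwedge\mathfrak a$ is the Chevalley--Eilenberg resolution of $\C$. Set
$$P=U(\fW^\sharp)\otimes_{U(\g_+^\sharp)}\C\simeq U(\g_-^\sharp),\qquad Q=U(\fW^\sharp)\otimes_{U(\g_-^\sharp)}\C\simeq U(\g_+^\sharp).$$
These are cocommutative differential graded (DG) coalgebras, with counits $\varepsilon$. By the PBW theorem, $u\mapsto u(1\otimes1)$ identifies $U(\fW^\sharp)$ with $Q\otimes P$.

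For a module $X$, let $I(X)$ be the span of the homogeneous linear maps $Q\to X$. Then $P\otimes Y\to Y$ is a resolution by $\n^-$-free modules, and $X\to I(X)$ is a resolution by $\n^+$-injective modules. All their terms are lower bounded. Consider the complex
$$\Hom(P\otimes Y,I(X))=\Hom(Q\otimes P\otimes Y,X)$$
of grading-preserving maps. It has subcomplexes
$$C(Y,X)\subseteq C^\pm(Y,X)\subseteq\Ct(Y,X),$$
consisting of the $\fL$-linear, the $\n^\pm$-linear and the tame maps. The second inclusion is Proposition \ref{closure}(2). The complex $C(Y,X)$ is the weight zero Chevalley--Eilenberg complex of $\fW$ with coefficients in $\Hom_\C(Y,X)$.

\begin{lemma}\label{four}
\begin{enumerate}
\item The four functors are exact in each variable. So they extend to bounded complexes and preserve quasi-isomorphisms.
\item For elementary $E,E_1$, the complexes $C^-(E,X)$, $C^+(Y,E')$ and $\Ct(E,E_1')$ have cohomology only in degree $0$.
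\item Each of the four complexes is a DG module over the corresponding graded-commutative DG algebra for $Y=X=\C$, the trivial module of central charge $0$.
\item $H^jC(Y,X)=\Ext^j(Y,X)$, computed in the category of $V$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The terms of $P\otimes-$ turn short exact sequences into $\n^-$-split ones. The terms of $I(-)$ turn them into $\n^+$-split ones. For $\Ct$, use these splittings and Proposition \ref{closure}(2). For $C^\pm$, use a splitting in one variable and freeness or injectivity in the other. For $C$, use the Chevalley--Eilenberg description.

(2) The map $P\otimes E\to E$ is an $\n^-$-linear homotopy equivalence, and $E'\to I(E')$ is an $\n^+$-linear one. By Proposition \ref{closure}(2), the three complexes are therefore quasi-isomorphic to the spaces of $\n^-$-linear maps $E\to X$, of $\n^+$-linear maps $Y\to E'$, and of tame maps $E\to E_1'$.

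(3) The product is convolution. It is a tensor product composed with homomorphisms, so it preserves tameness.

(4) It suffices to show that $H^jC(-,X)$, $j>0$, vanishes on projective generators of the category of modules with degrees at least $a$. These generators are induced from the $\fL_{\ge1}$-modules $B/B_{<a}$, where $B$ is free on one homogeneous generator. By Shapiro's lemma, the group in question is $\Ext^j_{\fL_{\ge1}}(B/B_{<a},X)$. It vanishes because $B_{<a}$ has a free resolution concentrated in degrees less than $a$.
\end{proof}

\subsection{The Gelfand--Fuks and Godbillon--Vey cocycles}
Let $\mathcal D$ be the DG algebra of linear maps $Q\otimes P\to\C[\zeta,\zeta^{-1}]$ under convolution. A prime denotes $\partial_\zeta$. An element $f\partial_\zeta\in\fW$ acts on $\mathcal D$ by the derivation
$$(f\star a)(u)=f\,a(u)'-a(f\partial_\zeta\cdot u),$$
which commutes with $d$ and satisfies $f\star a'=(f\star a)'-f'a'$.

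Define $w\in\mathcal D^0$ by $w(u(1\otimes1))=u\cdot\zeta$ for $u\in U(\fW)$. Then $f\star w=0$. Since $Q\otimes P$ is conilpotent, we may set
$$\ell=\log(w/\zeta),\qquad\varphi=\log w'.$$
For $a=\ell,\varphi$, put $a_+(u_1\otimes u_2)=\varepsilon(u_2)a(u_1\otimes1)$ and $a_-(u_1\otimes u_2)=\varepsilon(u_1)a(1\otimes u_2)$. These elements have three properties.

\begin{itemize}
\item[(a)] We have $f\star\ell=-f/\zeta$ and $f\star\varphi=-f'$. The same formulas hold for $\ell_\pm,\varphi_\pm$ when $f\partial_\zeta\in\g_\pm$. This follows from $f\star w=0$, since $\g_+$ kills $1\in P$ and $\g_-$ kills $1\in Q$.
\item[(b)] The values of $\ell_+,\varphi_+$ lie in $\C[\zeta]$, and those of $\ell_-,\varphi_-$ lie in $\C[\zeta^{-1}]$. Indeed, $U(\g_+)\zeta\subseteq\zeta\C[\zeta]$ and $U(\g_-)\zeta\subseteq\C\zeta+\C[\zeta^{-1}]$.
\item[(c)] As fields from $P$ to $I(\C)$, the elements $\ell,\varphi,\ell_\pm,\varphi_\pm$ and their differentials are tame of weight $0$.
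\end{itemize}
To check (c), note that (a) gives the hypothesis of Proposition \ref{closure}(3) for $\ell$ and $\varphi$, with $\epsilon$ the map $P\to\C\to I(\C)$. For $a_+$, the series \eqref{tcorr} vanishes unless $k=n$, and then it is a series for $a$. For $a_-$, it vanishes unless $k=0$, and then it is a linear image of a series for $a$. Differentials are obtained by composing with homomorphisms.

Write $\langle a_1,a_2,a_3\rangle=\Res_\zeta a_1a_2a_3'$. If the $a_i$ are tame of weight $0$, this lies in $\Ct(\C,\C)$ by Proposition \ref{closure}(1). If $f\star$ kills each $a_i$, it is invariant under $f\partial_\zeta$, because $(a_1a_2a_3')(f\partial_\zeta\cdot u)$ is then a total derivative. It vanishes if all three $a_i$ take values in $\C[\zeta]$, or if all three take values in $\C[\zeta^{-1}]$.

By (a), the elements
$$\alpha=\langle1,d\varphi,d\varphi\rangle,\qquad\gamma=\langle d\ell,d\varphi,d\varphi\rangle$$
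are cocycles in $C(\C,\C)$. As Chevalley--Eilenberg cochains they are, up to sign,
\begin{equation}\label{GV}
\alpha(f,g)=\Res(f'g''-f''g'),\qquad\gamma(f,g,h)=\Res\,\zeta^{-1}\operatorname{Wr}(f,g,h),
\end{equation}
where $\operatorname{Wr}$ is the Wronskian. These are the Gelfand--Fuks and Godbillon--Vey cocycles \cite{Fu}. In particular, $\alpha$ is a nonzero multiple of the cocycle defining $\fL$.

\begin{prop}\label{square}
There are $\sigma^\pm,\eta^\pm\in C^\pm(\C,\C)$ with $d\sigma^\pm=\alpha$ and $d\eta^\pm=\gamma$, such that $\sigma^+-\sigma^-$ and $\eta^+-\eta^-$ are coboundaries in $\Ct(\C,\C)$.
\end{prop}

\begin{proof}
We use a transgression of Chern--Simons type. On the square $0\le x_+,x_-\le1$, set
$$\hat\ell=x_+x_-\,\ell+x_+(1-x_-)\,\ell_++(1-x_+)x_-\,\ell_-,$$
and define $\hat\varphi$ in the same way. Let $\hat d$ be the sum of $d$ and the de Rham differential of the square. Then $\langle1,\hat d\hat\varphi,\hat d\hat\varphi\rangle$ and $\langle\hat d\hat\ell,\hat d\hat\varphi,\hat d\hat\varphi\rangle$ are closed polynomial forms. By (c), their coefficients lie in $\Ct(\C,\C)$. They restrict to $\alpha$ and $\gamma$ at $(1,1)$. By (b), they vanish on the two edges $x_\pm=0$.

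On the edge $x_\pm=1$, these forms involve only $d\ell$, $d\ell_\pm$, $\ell-\ell_\pm$ and the analogous expressions in $\varphi$. By (a), all of these are killed by $\g_\pm$. So the integrals $\sigma^\pm,\eta^\pm$ of the two forms over this edge, oriented towards $(1,1)$, lie in $C^\pm(\C,\C)$. Stokes' formula on the edge gives $d\sigma^\pm=\alpha$ and $d\eta^\pm=\gamma$. Stokes' formula on the square gives the last statement.
\end{proof}

Adjoin graded-commuting variables $\mathsf a$ and $\mathsf b$ of degrees $1$ and $2$, and set
$$\widetilde C(Y,X)=\C[\mathsf a,\mathsf b]\otimes C(Y,X),\qquad d\mathsf a=\alpha,\quad d\mathsf b=\gamma .$$
This functor is again exact in each variable. Substituting $\sigma^\pm,\eta^\pm$ for $\mathsf a,\mathsf b$ gives natural chain maps $j^\pm:\widetilde C\to C^\pm$, which extend the inclusions of $C$.

\begin{cor}\label{homotopy}
There is a natural map $\kappa:\widetilde C\to\Ct$ with $j^+-j^-=d\kappa+\kappa d$.
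\end{cor}

\begin{proof}
Write $\sigma^+-\sigma^-=d\vartheta$ and $\eta^+-\eta^-=d\Theta$. Substituting $\sigma^-+\hat d(x\vartheta)$ and $\eta^-+\hat d(x\Theta)$ for $\mathsf a$ and $\mathsf b$ gives a chain map $\widetilde C\to\C[x,dx]\otimes\Ct$. It restricts to $j^-$ at $x=0$ and to $j^+$ at $x=1$. Integrate over $0\le x\le1$.
\end{proof}

\subsection{Extensions of the minimal modules}

\begin{lemma}\label{orth}
If $L$ is minimal and $E$ is elementary, then $\Ext^j(L,E)=0=\Ext^j(E',L)$ for all $j$.
\end{lemma}

\begin{proof}
The two groups are isomorphic by contragredient duality, and we may assume that $E$ is a Verma module. The Hochschild--Serre spectral sequence for the subalgebra $\g_-$ starts from the groups $\Ext^j_{\mathcal U}(L,\bigwedge^i(\fW/\g_-)'\otimes E)$. The second argument is lower bounded and free, so these vanish by Proposition \ref{free}(2).
\end{proof}

\begin{prop}\label{selfext}
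For a minimal module $L$, multiplication of the identity by $\alpha$ and $\gamma$ gives an isomorphism
$$\C[\alpha]\otimes\textstyle\bigwedge(\gamma)\simeq\Ext^\bullet(L,L).$$
If $\tilde L$ is a minimal module not isomorphic to $L$ as a graded module, then $\Ext^\bullet(L,\tilde L)=0$. Consequently, $H^j\widetilde C(L,\tilde L)=0$ for all $j>0$ and all minimal $L,\tilde L$.
\end{prop}

\begin{proof}
For Verma modules $\Delta,\tilde\Delta$, Shapiro's lemma reduces $\Ext^j(\Delta,\tilde\Delta')$ to the cohomology of $\C L(0)$ with coefficients in a line. It is $\C$ if $\Delta\simeq\tilde\Delta$ and $j=0,1$, and is zero otherwise. Together with \eqref{bgg+} and its dual, this proves the second statement. It also shows that, for $L=L_0$,
\begin{equation}\label{costd}
\Ext^j(L,\Delta_n')=\C\ \text{ for } j=|n|,|n|+1,\qquad \Ext^j(L,\Delta_n')=0\ \text{ otherwise}.
\end{equation}

Replacing $(r,s)$ by $(q-r,p-s)$ if necessary, assume that $m=rs$ is less than $m'=(q-r)(p-s)$. These are the levels of $\Delta_{-1}$ and $\Delta_1$ in $\Delta_0$. Up to level $m'$, the only factors of the Shapovalov determinant that vanish for $\Delta_0$ are $f=h-h_{r,s}(t)$ and $f_1=h-h_{q-r,p-s}(t)$. Their $t$-derivatives differ by $\pm q(rp-sq)/2p\ne0$. Since $t\ne\pm1$, the central charge is a local coordinate in place of $t$. Set $K=\Delta_0/\Delta_{-1}$ and $\cE^j=\Ext^j(L,L)$.

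\emph{Step 1: $\alpha\neq0$ in $\cE^2$.} Otherwise $L\otimes\C[\hbar]/\hbar^2$ is a graded module of central charge $c+\hbar$, reducing to $L$ modulo $\hbar$. Its lowest weight is $h+\mu\hbar$ for some $\mu$. It is a quotient of the Verma module over $\C[\hbar]/\hbar^2$ with these parameters. The kernel lies in the radical of the Shapovalov form. At level $m'$, it is a free direct summand of rank $\mathsf p(m'-m)+1$.

Consider the curve $(c+\hbar,\ h+\mu\hbar+\nu\hbar^2)$ with $\nu$ generic. Along it, the determinant at level $m'$ therefore vanishes to order at least $2\mathsf p(m'-m)+2$. Up to a unit, this determinant is $f^{\mathsf p(m'-m)}f_1$. Both $f$ and $f_1$ vanish to order at most $2$, and one of them vanishes to order $1$. This is a contradiction.

\emph{Step 2: $\gamma\neq0$ in $\cE^3$.} Since $L(0)$ acts trivially on $C(L,L)$, contraction with $\zeta\partial_\zeta$ anticommutes with $d$. By \eqref{GV}, it sends $\gamma$ to $\pm\alpha$ plus a multiple of the cochain $(L(i),L(j))\mapsto i\delta_{i+j,0}$. That cochain is a coboundary, so Step 1 applies.

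\emph{Step 3: $\Ext^1(K,L)=0$.} Let $M$ be an extension of $K$ by $L$, and let $y\in M$ be a homogeneous lift of the generator of $K$. Then $S_{r,s}y\in L$. If $L(0)y=hy$, then $S_{r,s}y$ is singular of positive level in $L$. So it is zero and $M$ splits.

Otherwise $M$ is a quotient of the Verma module over $\C[\hbar]/\hbar^2$ with parameters $(c,h+\hbar)$, and the quotient map is bijective at level $0$. So its kernel lies in the radical. As $L=\hbar M$, the kernel contains a vector of level $m$ that is not divisible by $\hbar$. Then $\hbar^2$ divides the determinant at level $m$. But this determinant is $f=\hbar$ up to a unit, a contradiction.

\emph{Step 4.} Apply $\Ext^\bullet(L,-)$ to $0\to K'\to\Delta_0'\to\Delta_{-1}'\to0$. By \eqref{costd} and Step 3, $\Ext^j(L,K')$ is $\C$ for $j=0,3$ and is zero otherwise. By \eqref{kac} we have exact sequences
$$0\to L_1\to K\to L\to0,\qquad 0\to L\to K'\to L_1\to0 .$$
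The first one and Lemma \ref{orth} give $\Ext^j(L,L_1)\simeq\cE^{j-1}$. The second one then gives an exact sequence
$$\cdots\to\cE^{j-2}\xrightarrow{\ \rho\ }\cE^j\to\Ext^j(L,K')\to\cE^{j-1}\xrightarrow{\ \rho\ }\cE^{j+1}\to\cdots,$$
where $\rho$ commutes with multiplication by $\alpha$ and $\gamma$. It follows that $\cE^1=0$, that $\rho:\cE^0\to\cE^2$ is bijective, and that $\cE^3$ embeds in $\C$. By Step 2, $\cE^3=\C\gamma$. Hence $\rho:\cE^j\to\cE^{j+2}$ is bijective for $j=0$ and for all $j\ge2$. By Step 1, $\rho(1)$ is a nonzero multiple of $\alpha$. So the $\alpha^i$ and $\alpha^i\gamma$ form a basis of $\cE^\bullet$.

For the last statement, filter by the degree in $\mathsf a,\mathsf b$. This shows that $\widetilde C(L,\tilde L)$ is either acyclic or quasi-isomorphic to the Koszul complex $\C[\alpha,\gamma,\mathsf a,\mathsf b]$, whose cohomology is $\C$ in degree $0$.
\end{proof}

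\subsection{Proof of the main theorem}
Let $t=p/q>0$. In the bounded derived category of $V$-modules, let $\mathcal G$ be the extension closure of the objects $L[-i]$, with $L$ minimal and $i\ge0$. Let $\mathcal F$ be the extension closure of the objects $E[-i]$, with $E$ elementary and $i\ge0$. Define $\mathcal G'$ and $\mathcal F'$ in the same way from the objects $L[i]$ and $E'[i]$, $i\ge0$.

\begin{lemma}\label{triangles}
Finite length modules $Y$ and $X$ fit into distinguished triangles
$$\Gamma\to Y\to F\to\Gamma[1],\qquad J\to X\to\Xi\to J[1],$$
with $\Gamma\in\mathcal G$, $F\in\mathcal F$, $J\in\mathcal F'$ and $\Xi\in\mathcal G'$.
\end{lemma}

\begin{proof}
Let $\mathcal G*\mathcal F$ be the class of objects admitting a triangle of the first kind. By Lemma \ref{orth}, $\Hom(\mathcal G,\mathcal F[1])=0$, so $\mathcal F*\mathcal G\subseteq\mathcal G*\mathcal F$. By the octahedral axiom, $\mathcal G*\mathcal F$ is therefore closed under extensions. It is closed under $[-1]$ and contains the minimal and the elementary modules. By \eqref{kac}, $L_m$ is an extension of an elementary module by $L_n[-1]$, where $|n|=|m|-1$. By induction, $\mathcal G*\mathcal F$ contains every irreducible module, and hence $Y$. Reversing the arrows gives the second triangle.
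\end{proof}

\begin{thm}\label{main}
Let $c\in\C$, and let $W_1,W_2$ be finite length modules for $V=V(c,0)$. Then every extension of $W_1$ by $W_2$ has a tame section, and so satisfies (C1)--(C3) with $N=0$. Moreover,
$$\Ext^1(W_1,W_2)\simeq\widehat H^1(V,\cT(W_1,W_2)).$$
\end{thm}

\begin{proof}
By \eqref{allv} and Proposition \ref{H1}, it suffices to find a tame section. By Theorem \ref{outside}, we may assume that $t=p/q>0$ with $p,q\ge2$. We first show that
\begin{equation}\label{zero}
H^1C(W_1,W_2)\to H^1\Ct(W_1,W_2)\quad\text{is the zero map.}
\end{equation}

Replace $W_1,W_2$ by quasi-isomorphic bounded complexes $Y,X$, so that the triangles of Lemma \ref{triangles} come from short exact sequences
$$0\to\Gamma\to Y\to F\to0,\qquad0\to J\to X\to\Xi\to0 .$$
Proposition \ref{selfext} and Lemma \ref{four}(2), together with the signs of the shifts defining the four classes, give
\begin{equation}\label{vanish}
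H^1\widetilde C(\Gamma,\Xi)=H^1C^-(F,\Xi)=H^1C^+(\Gamma,J)=H^1\Ct(F,J)=0 .
\end{equation}

Let $\xi\in C(Y,X)$ be a $1$-cocycle. By exactness, $\widetilde C(Y,X)\to\widetilde C(\Gamma,\Xi)$ is surjective. Its kernel is $\widetilde C(F,X)+\widetilde C(Y,J)$, and these two subcomplexes intersect in $\widetilde C(F,J)$. By the first vanishing in \eqref{vanish},
$$\xi=d\beta+\xi_1+\xi_2,\qquad\beta\in\widetilde C(Y,X),\quad\xi_1\in\widetilde C(F,X),\quad\xi_2\in\widetilde C(Y,J).$$
Then $d\xi_1=-d\xi_2$ lies in $\widetilde C(F,J)$.

Thus $j^-\xi_1$ maps to a cocycle in $C^-(F,\Xi)$, and $j^+\xi_2$ maps to a cocycle in $C^+(\Gamma,J)$. The second and third vanishings give
$$j^-\xi_1\in dC^-(F,X)+C^-(F,J),\qquad j^+\xi_2\in dC^+(Y,J)+C^+(F,J).$$
By Corollary \ref{homotopy},
$$\xi=j^-\xi=d(j^-\beta-\kappa\xi_2)+j^-\xi_1+j^+\xi_2-\kappa\,d\xi_2 ,$$
and $\kappa\,d\xi_2\in\Ct(F,J)$ by naturality. So $\xi$ is cohomologous in $\Ct(Y,X)$ to a cocycle in $\Ct(F,J)$. The fourth vanishing proves \eqref{zero}.

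Now let $U$ be an extension of $W_1$ by $W_2$, and compare the long exact sequences for $C(W_1,-)$ and $\Ct(W_1,-)$. By \eqref{zero}, the identity of $W_1$ has zero image in $H^1\Ct(W_1,W_2)$. So it lifts to $H^0\Ct(W_1,U)$. The lift is a tame map of the form
$$P^0\otimes W_1\twoheadrightarrow W_1\xrightarrow{\ \psi\ }U\hookrightarrow I^0(U),$$
where $\psi$ is a section. The outer maps are a surjective and an injective homomorphism. So each series \eqref{tcorr} for $\psi$ is such a series for the composite, and $\psi$ is tame.
\end{proof}

\begin{rema}
Apply Theorem \ref{main} to a finite length module and each of its submodules. It shows that every finite length module for the Virasoro VOA lies in Qi's category $\mathcal C_0$, with the conditions understood as in \cite[Remark 4.3]{Q2}.
\end{rema}

\begin{rema}
Our proof does not give (C4) in the minimal blocks. When a tame field is composed with an $\n^-$-linear map $\psi_-$, the vectors $((\ad L(-1))^j\psi_-)y$ occur for all $j$ up to the number of vertex operators. Their degrees grow with $j$, so the poles at the origin may grow as well. This does not affect the bimodule axioms, which involve only the poles on the diagonals. Whether another choice of section satisfies (C4) in these blocks remains open.
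\end{rema}

\end{document}
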